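\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{The}[Lem]{Theorem}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\LL}{\mathcal L}
\newcommand{\kk}{\mathsf k}

\begin{document}

\title[Blow-up with four species]{Finite-time blow-up for reaction-diffusion systems of Maxwell-Stefan type with four species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mass-based Maxwell-Stefan system of Herberg, Meyries, Pr\"uss and Wilke is shown to develop singularities with only four species. In every sufficiently high space dimension there are molar masses and constant positive friction coefficients for which a classical, uniformly positive solution becomes discontinuous in finite time. This happens on every smooth bounded domain and for every smooth mass preserving kinetics. The number four is optimal. The singularity is discretely self-similar. It consists of two collapsing fronts which are sustained by a small oscillation of the composition.
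\end{abstract}

\maketitle

\section{Introduction}

\subsection{The mass-based Maxwell-Stefan system}
Let $\Omega\subset\R^n$ be a bounded domain with $C^3$-boundary. Consider $N$ species $A_i$ with molar masses $M_i>0$, mass fractions $y_i$ and constant friction coefficients $f_{ij}=f_{ji}>0$, $i\ne j$. Put $m_i=1/M_i$ and normalize the total density to one. In the model of Herberg, Meyries, Pr\"uss and Wilke \cite{HMPW}, the fluxes $J_i$ are determined by
\begin{equation}\label{law}
\sum_j f_{ij}(y_iJ_j-y_jJ_i)=m_i\nabla y_i-y_i\sum_jm_j\nabla y_j,\qquad \sum_iJ_i=0.
\end{equation}
For $y$ near the simplex $\DD=\{y\ge0:\sum y_i=1\}$ these relations give $J=-A(y)\nabla y$. The matrix $A(y)$ acts on $\mathbb E=\{v:\sum v_i=0\}$, is analytic in $y$, and has positive spectrum for $y\in\DD$, see \cite[Section 2]{HMPW}. For a kinetics $r$ which is \emph{mass preserving}, i.e., $\sum M_ir_i=0$, one obtains
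\begin{equation}\label{MS}\tag{MS}
\partial_ty-\dv(A(y)\nabla y)=Mr(y)\ \text{ in }\Omega,\qquad \partial_\nu y=0\ \text{ on }\partial\Omega,\qquad y(0)=y_0.
\end{equation}

For compatible data in $W_p^{2-2/p}$, $p>n+2$, this problem has a unique solution on a maximal interval $[0,t^+)$, and the solution is classical. It stays in $\DD$ if $y_0\ge0$ and $r$ is positivity preserving \cite[Theorems 3.2--3.4]{HMPW}. For reversible mass-action kinetics, the solution is global and converges if $y_0$ is close in $W_p^{2-2/p}$ to a positive chemical equilibrium \cite[Theorem 4.3]{HMPW}. For large data, global existence is obtained in \cite[Proposition 4.4]{HMPW} under the hypothesis that the $W_p^{2-2/p}$-norm stays bounded. We determine the numbers $N$ for which this hypothesis can always be dropped.

\subsection{Main results}
Our main result is Theorem \ref{main}. \emph{For $N\ge4$ and all sufficiently large $n$ there are molar masses and constant positive friction coefficients such that, for every $\Omega$ and every mass preserving $r\in C^2$, some uniformly positive classical solution of \eqref{MS} becomes discontinuous in finite time.} The initial value can be taken arbitrarily close to any positive constant state in $W^1_s(\Omega)$, $s<n$. Our masses satisfy $M_3=2M_4$, so the reversible reaction $A_3\rightleftharpoons2A_4$ is covered, and so is $r=0$. Thus the local existence theorem of \cite{HMPW} has no global version, and the stability theorem fails in $W^1_s$ for $s<n$.

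The number of species cannot be lowered (Proposition \ref{three}). Hence, for smooth mass and positivity preserving kinetics,
\begin{center}
\emph{\eqref{MS} is globally solvable for all dimensions, coefficients and nonnegative data\\ if and only if $N\le3$.}
\end{center}
The construction needs large $n$ and unequal masses. We do not compute the threshold for $n$, and we do not decide whether four species can blow up for $n\le3$ or with equal masses.

The mechanism is as follows. We choose coefficients for which $\DD$ contains an invariant line, on which \eqref{MS} with $r=0$ reduces to $\partial_tu=\dv(u\nabla u)$. For large $n$ this equation has approximate self-similar solutions made of three plateaus, separated by two collapsing spherical fronts. Their defect is $O(e^{-cn})$, as for metastable viscous shocks \cite{KK}. Each front excites one of the two components transversal to the line, and the signal reaches the other front after a delay of about $\frac12\log n$ in logarithmic time. This feedback supports an undamped oscillation, whose sense of rotation is reversed if the delay is half a period. The quadratic mean flux of the reversed oscillation pushes the outer plateaus apart and compensates the defect. The result is an exact discretely self-similar solution on $\R^n$ (Theorem \ref{dss}).

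Let us place this among other results. For related Maxwell-Stefan models, local well-posedness goes back to \cite{Bo}, global weak solutions and their decay are treated in \cite{JS,DJT}, and partial regularity in \cite{BRZ}. Global classical solutions for large data were obtained in \cite{BGS} for three species with two equal frictions. The closest works are recent preprints of Bothe. For equal masses and without reactions, he proves global existence for all ternary systems \cite{BoT} and for additive frictions \cite{BoA}; see also \cite{BoK} for a class of Darken laws. In \cite{BoD} he proves a Liouville theorem for ternary systems with unequal masses, on which our appendix builds. The interlacing roots in Section 2 are of the kind used in \cite{BoA}. For general quasilinear parabolic systems, blow-up was shown by Star\'a and John \cite{SJ} and, with spiraling solutions, by Mooney \cite{Mo}. There the coefficient functions are fitted to a chosen solution, whereas \eqref{law} with $N=4$ has only ten constants.

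Section 2 contains the algebra, Section 3 the linear estimates, and Section 4 the blow-up results. The appendix treats $N\le3$.

\smallskip
\textbf{Notations.} We write $\mathring\DD$ for the relative interior of $\DD$. Up to the end of Section 4.1, the constants $C,c>0$ are independent of $n$, of the parameters in \eqref{box} and of Fourier indices. The symbol $o(1)$ refers to $n\to\infty$, uniformly in the parameters. We use the standard Schauder and $L_p$-theory of linear parabolic systems \cite{LSU}.

\section{The Maxwell-Stefan relations near an invariant line}

Let $N=4$, $m_1\in[\frac15,\frac12]$, $m_2\in[\frac32,6]$, $\lambda_1\in[\frac12,1]$ and $2\lambda_1\le\lambda_2\le5\lambda_1$. For small $b>0$ put
$$z_1=\frac1{4b},\qquad z_2=\frac1{2b},\qquad m_3=z_1+b,\qquad m_4=2m_3.$$
Define $\alpha_1,\dots,\alpha_4$ by
$$\chi(u)=\sum_i\frac{\alpha_i}{m_i-u}=-\frac{(z_1-u)(z_2-u)}{\prod_i(m_i-u)}.$$
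Then $\alpha_1<0<\alpha_2,\alpha_3,\alpha_4$, we have $\chi>0$ on $(m_1,m_2)$, and $\chi'(z_k)=(1+O(b))/(kbz_k^2)$. Set
$$Z=\operatorname{diag}(z_1,z_2),\qquad \xi=\big(\chi'(z_1)^{-1/2},\chi'(z_2)^{-1/2}\big),\qquad w_i=(m_i-Z)^{-1}\xi\in\R^2.$$
Thus $m_iw_i=Zw_i+\xi$. The expansion of $\chi$ at infinity and $\chi(z_k)=0$ give
\begin{equation}\label{orth}
\sum\alpha_i=0,\quad\sum\alpha_im_i=1,\quad\sum\alpha_iw_i=\sum\alpha_im_iw_i=0,\quad\sum\alpha_i\,w_i\otimes w_i=I.
\end{equation}
Let $D$ be the symmetric matrix with eigenvectors $e_1=(1,-1)/\sqrt2$, $e_2=(1,1)/\sqrt2$ and eigenvalues $1/\lambda_1$, $1/\lambda_2$. We choose
\begin{equation}\label{fric}
f_{ij}=1-w_i\cdot Dw_j.
\end{equation}
The diagonal entries play no role in \eqref{law}.

\begin{Lem}\label{pos}
For small $b$ we have $f_{ij}>0$ for all $i\ne j$.
\end{Lem}
\begin{proof}
We have
$$w_1,w_2=-\sqrt b\,\big((1,\sqrt2)+O(b)\big),\quad w_3=\tfrac14b^{-3/2}\big((1,0)+O(b)\big),\quad w_4=(2b)^{-3/2}\big((0,1)+O(b)\big).$$
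Hence $f_{12}=1-O(b)$. Both entries of $D(1,\sqrt2)$ are positive, since $\lambda_2/\lambda_1\le5<(1+\sqrt2)^2$. This gives $f_{13},f_{14},f_{23},f_{24}>1$. Finally $f_{34}>1$, since the off-diagonal entry of $D$ is negative.
\end{proof}

From now on, components in $\R^2$ refer to the basis $e_1,e_2$. In this basis $D$ is diagonal, and $B=Z^{-1}$ satisfies $B=O(b)$ and $B_{12}=B_{21}=b$. We introduce coordinates $(u,q)\in\R\times\R^2$ and corresponding fluxes $(\phi,\psi)$ by
\begin{equation}\label{coord}
y_i=\alpha_i(m_i-u-w_i\cdot q),\qquad J_i=\alpha_i(\phi+w_i\cdot\psi).
\end{equation}
The line $q=0$ meets $\mathring\DD$ in $m_1<u<m_2$. By \eqref{orth} we have $\sum_jf_{ij}y_j=1+w_i\cdot Dq$, $\sum_jf_{ij}J_j=-w_i\cdot D\psi$ and $\sum_jm_j\nabla y_j=-\nabla u$. So \eqref{law} becomes
\begin{equation}\label{red}
(m_i-u-w_i\cdot q)\,w_i\cdot D\psi+(1+w_i\cdot Dq)(\phi+w_i\cdot\psi)=m_iw_i\cdot\nabla q+(u+w_i\cdot q)\nabla u.
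\end{equation}
The sum of these equations with weights $\alpha_i$ is trivial, so three equations remain. At $q=0$ they read
$$K(u)\psi=\nabla q,\qquad\phi=u\nabla u-\xi\cdot(D\psi-\nabla q),\qquad K(u)=D-B(uD-I).$$
Therefore \eqref{red} gives $(\phi,\psi)=\mathcal A(u,q)\nabla(u,q)$ for $|u|\le10$ and $|q|\le b^C$. Each derivative of $\mathcal A$ is bounded there by a power of $1/b$. The system without reactions is
$$\mathcal N(u,q):=\partial_t(u,q)-\dv(\phi,\psi)=0.$$
For $q\equiv0$ it reduces to $\partial_tu=\dv(u\nabla u)$. By \eqref{red}, the linearization of $\mathcal N$ at a function $(U,0)$ is
\begin{equation}\label{lin}
\begin{gathered}
\LL(v,q)=\big(\partial_tv-\Delta(Uv)+\dv(\xi\cdot X),\ \partial_tq-\dv\psi\big),\\
\text{where}\quad D\psi-\nabla q=X,\qquad X=B(UD-I)(\psi-q\nabla U).
\end{gathered}
\end{equation}
The following exact identity will give the quadratic mean flux.

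\begin{Lem}\label{flux}
Let $\bar u\in(m_1,m_2)$ be constant, $u=\bar u+v$ and $R=(Z-\bar u)^{-1}$. Put
$$\ell=\sum_i\frac{\alpha_i(v+w_i\cdot q)}{m_i-\bar u},\qquad\Phi=\sum_i\frac{\alpha_i(\phi+w_i\cdot\psi)}{m_i-\bar u}.$$
Then \eqref{red} implies $\Phi=\bar u\nabla\ell+Q$, where
$$Q=R_{12}\Big(\frac1{\lambda_1}-\frac1{\lambda_2}\Big)(\psi_1q_2-\psi_2q_1)+\ell\,(\nabla v-R\xi\cdot D\psi)+\Phi\,R\xi\cdot Dq.$$
\end{Lem}
\begin{proof}
With $v_i=v+w_i\cdot q$ and $\phi_i=\phi+w_i\cdot\psi$, equation \eqref{red} reads
$$(m_i-\bar u)w_i\cdot(D\psi-\nabla q)+\phi_i-\bar u\nabla v_i=v_i\nabla v+v_i\,w_i\cdot D\psi-\phi_i\,w_i\cdot Dq.$$
Multiply by $\alpha_i/(m_i-\bar u)$ and sum. From \eqref{orth} and $w_i/(m_i-\bar u)=R\big(w_i-\xi/(m_i-\bar u)\big)$ we get
$$\Phi-\bar u\nabla\ell=\ell\nabla v+R(q-\ell\xi)\cdot D\psi-R(\psi-\Phi\xi)\cdot Dq,$$
which is the assertion.
\end{proof}

\section{An approximate solution and its linearization}

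\subsection{Two fronts}
For $t<0$ we use
$$\e=\frac2n,\qquad\zeta=\frac{|x|^2}{2n|t|},\qquad\tau=-\log|t|,$$
and a prime denotes $\partial_\zeta$. A radial vector field is written as $\psi(\zeta,\tau)\,x/(n|t|)$ and identified with $\psi$. Then $\nabla v=v'$, and
$$|t|\,\partial_tv=v_\tau+\zeta v',\qquad|t|\dv\psi=\dv_\e\psi:=\psi+\e\zeta\psi'.$$
Self-similar solutions on the line $q=0$ solve $\zeta U'=\dv_\e(UU')$. For $F=UU'$ this means
\begin{equation}\label{ode}
\e F'=(1/U-1/\zeta)F.
\end{equation}

Fix a small $\delta\in(0,\frac1{100})$, independent of $n$; its size is determined in the proof of Proposition \ref{inv}. For $d\in[\frac13,\frac23]$, solve \eqref{ode} with $U(1)=1$ and $U'(1)=d^2/(2\e)$. In the variable $s=(\zeta-1)/\e$, the solution converges on compact sets to the solution of
$$UU_s=\tfrac12\big(d^2-(U-1)^2\big),\qquad U(0)=1,$$
which increases from $1-d$ to $1+d$. Once $|U-1|\ge d/2$, equation \eqref{ode} shows that $(U^2)_s$ decays exponentially in $|s|$, as long as $|\zeta-1|\le\delta$. So the solution exists on this interval, and the convergence is uniform there. Multiply $U'$ by a fixed cutoff, equal to one near $1$ and supported in $|\zeta-1|<\delta/4$, and integrate from $\zeta=1$. This gives a nondecreasing function $U^d$ on $[0,\infty)$.

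Equation \eqref{ode} is invariant under $U\mapsto\lambda U(\cdot/\lambda)$. With $d_1=\frac12$ and $d_2=d$ we define
$$U(\zeta)=\lambda_1U^{d_1}(\zeta/\lambda_1)\ \text{ for }\zeta\le1,\qquad U(\zeta)=\lambda_2U^{d_2}(\zeta/\lambda_2)\ \text{ for }\zeta\ge1,$$
where $\lambda_1=1/U^{d_1}(\infty)$ and $\lambda_2=1/U^{d_2}(0)$. Then $U$ takes constant values $u_0,u_1,u_2$ on the \emph{plateaus}
$$P_0=(0,\lambda_1-\delta],\qquad P_1=[\lambda_1+\delta,\lambda_2-\delta],\qquad P_2=[\lambda_2+\delta,\infty).$$
Up to errors $o(1)$,
$$u_0=\frac13,\qquad\lambda_1=\frac23,\qquad u_1=1,\qquad\lambda_2=\frac1{1-d},\qquad u_2=\frac{1+d}{1-d}.$$
In particular, the point $\zeta=u_j$ lies well inside $P_j$, and $\lambda_j=\frac12(u_{j-1}+u_j)+o(1)$. For $|\zeta-\lambda_j|\le3\delta$ and $l\ge1$,
\begin{equation}\label{front}
|U^{(l)}|\le C_l\,\e^{-l}e^{-c|\zeta-\lambda_j|/\e},\qquad\e\lambda_jUU'=\tfrac12\big(d_j^2\lambda_j^2-(U-\lambda_j)^2\big)+o(1).
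\end{equation}

We use five parameters,
\begin{equation}\label{box}
d\in[\tfrac13,\tfrac23],\qquad s_0,s_2\in[-\tfrac1{10},\tfrac1{10}],\qquad\beta\in[\tfrac12,\tfrac32],\qquad\vartheta\in[\tfrac{7\pi}8,\tfrac{9\pi}8].
\end{equation}
Let $\Gamma_1=(u_1-u_0)(1-\lambda_1/\lambda_2)$, $\Gamma_2=(u_2-u_1)(\lambda_2/\lambda_1-1)$ and $\Gamma=\sqrt{\Gamma_1/\Gamma_2}$. The frequency $\omega$ and the remaining data of Section 2 are
\begin{equation}\label{par}
\omega=\frac{\vartheta}{\log\e^{-1/2}},\qquad b=\beta\omega\sqrt{\frac{2\pi\e}{\Gamma_1\Gamma_2}},\qquad m_1=u_0-s_0,\qquad m_2=u_2+s_2.
\end{equation}
All these objects depend continuously on the parameters.

\subsection{Function spaces}
Let $\mathcal H=(\R^n\times(-\infty,0])\setminus\{0\}$ and $\rho=(|t|+|x|^2/2n)^{1/2}$. In terms of parabolic H\"older norms, put
$$\|V\|_{l,a}=\sup_{R>0}R^{-a}\|V(R\,\cdot,R^2\,\cdot)\|_{C^{l,l/2}(\mathcal H\cap\{1\le\rho\le2\})}.$$
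Let $\kappa=e^{\pi/\omega}$. We say that $V$ has \emph{degree} $a$ if $V(\kappa x,\kappa^2t)=\kappa^aV(x,t)$. The quotient of $\mathcal H$ by this dilation is compact. Let $\X$ consist of the radial functions of degree $0$ with finite norm $\|\cdot\|_{5/2,0}$, and $\Y$ of those of degree $-2$ with finite norm $\|\cdot\|_{1/2,-2}$. By \eqref{front},
\begin{equation}\label{defect}
\|\mathcal N(U,0)\|_\Y\le e^{-cn}.
\end{equation}
An element of $\X$ has period $2\pi/\omega$ in $\tau$. We write $V=\sum_k\hat V^k(\zeta)e^{ik\omega\tau}$. The functions $V$, $V_\tau$ and $(1+\zeta)V'$ are bounded by $n^C\|V\|_\X$. For $f\in\Y$ we have $(1+\zeta)|tf|\le\|f\|_\Y$.

\begin{Lem}\label{fred}
a) Consider an operator $\partial_t-a_2\Delta+\rho^{-1}a_1\cdot\nabla+\rho^{-2}a_0$ whose matrix coefficients are locally $C^{1/2,1/4}$ on $\mathcal H$ and have degree $0$, and where $a_2$ has positive spectrum. It is Fredholm of index zero between the nonradial versions of $\X$ and $\Y$. If it commutes with rotations, the same holds between $\X$ and $\Y$.

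b) Each of the two diagonal blocks $\LL_*$ of the triangular operator \eqref{lin} satisfies
$$\|V\|_\X\le n^C\big(\|\LL_*V\|_\Y+\sup\nolimits_k\|\hat V^k\|_\infty\big).$$
\end{Lem}
\begin{proof}
a) Schauder estimates on backward cylinders and compactness of the quotient show that the operator is semi-Fredholm. This remains true along the segment joining it to $\partial_t-\Delta+\rho^{-2}$. The latter operator is injective by the maximum principle. To see that it is onto, let $f\ge0$ and solve with zero data at $t=-T$. The solutions are bounded by $\sup\rho^2f$, and they increase, as $T\to\infty$, to a solution of degree $0$.

b) We first prove the estimate with $\|V\|_\infty$ as the last term. Let $\rho\asymp1$. Where $\zeta\ge\frac15$, including $t=0$, use the variables $|x|^2/(2n\e)$ and $t/\e$. By \eqref{front} this gives a uniformly parabolic system in one space variable with uniformly smooth coefficients, so the local Schauder constants do not depend on $n$. Where $\zeta\le\frac12$ the coefficients are constant, and a change of basis $I+O(b)$ gives scalar heat equations in $\R^n$. Their local Schauder constants are at most $n^C$. Indeed, the proof by heat potentials uses only moments of bounded order of derivatives of bounded order of the Gaussian. The changes of variables cost further powers of $n$.

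By Parseval's identity for $V_\tau$, for every integer $k_1\ge1$,
$$\|V\|_\infty\le3k_1\sup\nolimits_k\|\hat V^k\|_\infty+k_1^{-1/2}n^C\|V\|_\X.$$
Taking for $k_1$ a large power of $n$, we absorb the last term.
\end{proof}

\subsection{Scalar estimates}
Let $\lambda\in[\frac1{10},10]$, and let $\Lambda(\zeta)$ be smooth with $|\Lambda-\lambda|\le\sqrt\e$. Consider
$$L=\e\zeta\Lambda\,\partial_\zeta^2+(\Lambda-\zeta)\partial_\zeta=\frac\e\gamma\,\partial_\zeta E\,\partial_\zeta,\qquad E=\zeta\Lambda\gamma,\qquad\frac{\e E'}E=\frac1\zeta-\frac1\Lambda,$$
where $\gamma$ is normalized by $\int_0^\infty\gamma=1$. Put $h(\zeta)=(|\zeta-\lambda|+\sqrt\e)^{-1}$. We have $\gamma\asymp\e^{-1/2}$ for $|\zeta-\lambda|\le2\sqrt\e$, and $\gamma\le Ch$ everywhere. The mass of $\gamma$ outside a fixed neighbourhood of $\lambda$ is $O(e^{-cn})$. For $\Lambda\equiv\lambda$, $\gamma$ is the Gamma density with mean $\lambda$ and variance $\e\lambda^2$.

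Fix $\zeta_0$ with $|\zeta_0-\lambda|\le\sqrt\e$. Let $\kk(\zeta,s)=\gamma(s)/(\e E(\zeta))$ if $\zeta$ lies between $\zeta_0$ and $s$, and $\kk(\zeta,s)=0$ otherwise. Then
\begin{equation}\label{kernel}
\kk(\zeta,s)\le\frac C{\e s},\qquad\int\kk(\zeta,s)\,ds\le Ch(\zeta),\qquad\int\kk(\zeta,s)\,d\zeta\le Ch(s).
\end{equation}
The second bound follows from $\gamma=\e E'/(\Lambda-s)$. The other two follow by integrating $E'/E$. On the support of $\kk$ this gives $E(s)/E(\zeta)\le C\exp(-c|s-\lambda|\,p/\e)$, with $p=1-\zeta/s$ for $s>\zeta$ and $p=\log(\zeta/s)$ for $s<\zeta$.

\begin{Lem}\label{scal}
Let $\mu\in i\R$, let $v$ and $v'$ be bounded, and let $(\mu-L)v=g$.

a) If the equation holds on $(0,\infty)$ and $\mu\ne0$, then $\|v\|_\infty\le C(1+|\mu|^{-1})\int h|g|$.

b) Let the equation hold on $P_j$, with $\Lambda\equiv\lambda=u_j$. Assume that $|\mu|\ge\omega$ or $v(u_j)=0$. Then
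$$|v(\zeta)|\le n^C\sup(1+\zeta)|g|+e^{-cn}\|v\|_{C^1}$$
for all $\zeta\in P_j$ at distance at least $2\delta$ from $\lambda_1$ and $\lambda_2$.
\end{Lem}
\begin{proof}
Kato's inequality gives $-L|v|\le|g|$. On either side of $\zeta_0$, the function $|\int_{\zeta_0}^\zeta\int\kk(r,s)|g(s)|\,ds\,dr|$ solves $-LV=|g|$, and $\Psi(\zeta)=\int_{\zeta_0}^\zeta E^{-1}$ solves $L\Psi=0$. By comparison and \eqref{kernel},
\begin{equation}\label{comp}
|v(\zeta)|\le|v(\zeta_0)|+C\int h|g|+\|v\|_\infty\,\Psi(\zeta)/\Psi(\zeta_*),
\end{equation}
where $\zeta_*$ is the end point of the interval on the side of $\zeta$. The last term vanishes if $\zeta_*\in\{0,\infty\}$. In b) it is at most $e^{-cn}\|v\|_\infty$.

If $v(u_j)=0$, take $\zeta_0=u_j$. Otherwise multiply the equation by $\bar v\gamma$ and take imaginary parts. This gives $|\mu|\int|v|^2\gamma\le\int|g||v|\gamma$, with an additional boundary term $e^{-cn}\|v\|_{C^1}^2$ in b). Choose $\zeta_0$ with $|v(\zeta_0)|^2\le C\int|v|^2\gamma$. Both assertions now follow from \eqref{comp} and Young's inequality.
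\end{proof}

We also need a local gradient bound. Suppose that $\mu v=\e a_2v''+a_1v'+\e^{-1}a_0v+g$ with $\mu\in i\R$. Let the coefficients be bounded, and let $a_2$ be diagonal and uniformly positive with $|a_2'|\le C/\e$. Then
\begin{equation}\label{grad}
\e|v'(\zeta)|\le C\sup_{|s-\zeta|\le\e}\big(|v(s)|+\e|g(s)|\big),
\end{equation}
uniformly in $\mu$. This is the interior parabolic $L_p$-estimate for $e^{\mu\tau}v$ in the variables $\zeta/\e$ and $\tau/\e$.

\subsection{The transversal components}
For $j=1,2$, let $\gamma_j,h_j,\kk_j$ belong to $\Lambda\equiv\lambda=\zeta_0=\lambda_j$. Let $\eta_3$ be the multiple of $U'1_{\{\zeta<1\}}$ with $\int\eta_3\gamma_1=\omega$. Then $0\le\eta_3\le CbU'$. For $k\ge0$ and $\mu=ik\omega$ we consider
\begin{equation}\label{trans}
\mu q+\zeta q'=\dv_\e\psi+g+c_3\eta_3e_1,\qquad D\psi-q'=X=B(UD-I)(\psi-qU'),
\end{equation}
where $c_3\in\mathbb C$, and $c_3=0$ unless $k=1$.

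\begin{Lem}\label{osc}
Let $n$ be large, and let $q$ solve \eqref{trans} with $q$ and $(1+\zeta)q'$ bounded. Put $G=\sup(1+\zeta)|g|$.

a) We have $\|q\|_\infty+|c_3|\le n^C\big(G+1_{\{k=1\}}|q_1(\lambda_1)|\big)$.

b) Let $k=1$, $g=0$ and $q_1(\lambda_1)=1$. Then $c_3=i(1-\beta^2e^{-2i\vartheta})+o(1)$. For $\zeta\le10$ at distance at least $2\delta$ from $\lambda_1$ and $\lambda_2$,
$$q_1=e^{-i\vartheta}+o(1),\qquad q_2=\frac{i\beta}\Gamma e^{-2i\vartheta}+o(1),\qquad\psi_j=\frac{i\omega\lambda_j}{\lambda_j-\zeta}\,q_j+o(\omega).$$
\end{Lem}
\begin{proof}
\emph{Step 1.} We treat large $k$. Write $K(u)^{-1}=S(u)\operatorname{diag}(\Lambda_1(u),\Lambda_2(u))S(u)^{-1}$, where $S-I$ and $\Lambda_j-\lambda_j$ are $O(b)$ in $C^2$. Let $q=S(U)\tilde q$, and let $L_j$ be the operator $L$ with $\Lambda=\Lambda_j(U)$. This is admissible, since $b=o(\sqrt\e)$. By \eqref{trans} and \eqref{front},
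$$|(\mu-L_j)\tilde q_j|\le C|g|+Cb\sum_{l=1,2}1_{\{|\zeta-\lambda_l|\le\delta\}}\,\e^{-1}e^{-c|\zeta-\lambda_l|/\e}\big(|\tilde q|+\e|\tilde q'|\big).$$
Since $bh_j\le C\omega$, Lemma \ref{scal}a) and \eqref{grad} yield
$$\|\tilde q\|_\infty\le C(\omega+1/k)\|\tilde q\|_\infty+n^CG.$$
This proves a) for $k\ge k_0$, with $k_0$ independent of $n$.

\emph{Step 2.} Let $k<k_0$, so that $\mu=O(\omega)$. Normalize $\|q\|_\infty+|c_3|=1$. We may assume $G\le\omega^2$. Eliminating $q'$ from the first equation in \eqref{trans}, we get
$$\e\zeta\psi_j'+(1-\zeta/\lambda_j)\psi_j=F_j,\qquad F=\mu q-\zeta X-g-c_3\eta_3e_1.$$
This says that $\e(\zeta\gamma_j\psi_j)'=\gamma_jF_j$. Hence
\begin{equation}\label{solv}
\int F_j\gamma_j=0,\qquad\psi_j(\zeta)=\lambda_j\operatorname{sgn}(\lambda_j-\zeta)\int\kk_j(\zeta,s)F_j(s)\,ds.
\end{equation}
With $P=\sup(1+\zeta)|\psi|$ we have
$$F=\mu q+F^\sharp+O(bP+\omega^2),\qquad F^\sharp=\zeta B(UD-I)q\,U'-c_3\eta_3e_1=O(bU').$$
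By \eqref{kernel}, $P\le C\e^{-1/2}(\omega+bP)+Cb/\e$. In view of \eqref{par} it follows that
\begin{equation}\label{lip}
(1+\zeta)(|\psi|+|q'|)\le C\omega\e^{-1/2},\qquad F=\mu q+F^\sharp+O(\omega^2).
\end{equation}

\emph{Step 3.} We compute the delay. Let $\psi_j^\sharp$ be the contribution of $F^\sharp$ to $\psi_j$ in \eqref{solv}. Then $\int|\psi_j^\sharp|\le C\int h_j|F^\sharp|\le C\omega$. Moreover, $\psi_j^\sharp=O(e^{-cn})$ at distance at least $2\delta$ from $\lambda_1$ and $\lambda_2$.

Let $\zeta\le10$ and $|\zeta-\lambda_j|\ge\sqrt\e$. We integrate by parts, using $\gamma_j=\e\lambda_j(s\gamma_j)'/(\lambda_j-s)$, and find
$$\Big|\operatorname{sgn}(\lambda_j-\zeta)\int\kk_jq_j\,ds-\frac{q_j(\zeta)}{\lambda_j-\zeta}\Big|\le C\e\int\kk_j\,s\,\Big|\Big(\frac{q_j}{\lambda_j-s}\Big)'\Big|\,ds\le C\sqrt\e\,h_j(\zeta)^2.$$
Therefore
\begin{equation}\label{psi}
\psi_j=\frac{\lambda_j\mu q_j}{\lambda_j-\zeta}+\psi_j^\sharp+O\big(\omega\sqrt\e\,h_j^2+\omega^2h_j\big).
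\end{equation}
Now $q_j'=\psi_j/\lambda_j-X_j$, $\int_0^{10}|X|\le C\omega^2$ and $\omega\int_0^{10}h_j\le C$. So the derivative of $|\zeta-\lambda_j|^\mu q_j$ has $L_1$-norm $O(\omega)$ on the set under consideration. Put $a_j=q_j(\lambda_j)$. By \eqref{lip}, $q_j=a_j+O(\omega)$ for $|\zeta-\lambda_j|\le\sqrt\e$. For the remaining $\zeta\le10$ we obtain
$$q_j(\zeta)=a_j\big(|\zeta-\lambda_j|/\sqrt\e\big)^{-\mu}+O(\omega).$$
By the choice of $\omega$, this gives
\begin{equation}\label{delay}
q_j(\zeta)=e^{-ik\vartheta}a_j+O(\omega)\qquad\text{for }\zeta\le10,\ |\zeta-\lambda_j|\ge\delta.
\end{equation}
On $[10,\infty)$ the components $\tilde q_j$ decouple, and comparison as in \eqref{comp} gives $|q|\le C|q(10)|+CG$. Thus the normalization implies
\begin{equation}\label{norm}
1\le C(|a_1|+|a_2|+|c_3|).
\end{equation}

\emph{Step 4.} We evaluate the first identity in \eqref{solv}. By \eqref{lip}, $\int q_j\gamma_j=a_j+O(\omega)$. By \eqref{front}, only the region $|\zeta-\lambda_j|\le\e^{3/4}$ matters in $\int F_j^\sharp\gamma_j$. There $\zeta\gamma_j=(2\pi\e)^{-1/2}(1+o(1))$ and $q=q(\lambda_j)+o(1)$. Moreover,
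$$\int_{u_{j-1}}^{u_j}\Big(\frac u{\lambda_l}-1\Big)du=(u_j-u_{j-1})\Big(\frac{\lambda_j}{\lambda_l}-1\Big)+o(1).$$
Up to $o(1)$, this is $0$ for $l=j$, it is $-\Gamma_1$ for $(j,l)=(1,2)$, and it is $\Gamma_2$ for $(j,l)=(2,1)$. Divide by $\omega$ and use $B_{12}=B_{21}=b$, \eqref{par} and \eqref{delay}. We arrive at
\begin{equation}\label{disp}
ika_1=\beta\Gamma e^{-ik\vartheta}a_2+c_3+o(1),\qquad ika_2=-\beta\Gamma^{-1}e^{-ik\vartheta}a_1+o(1).
\end{equation}
For $k\ne1$ we have $c_3=0$, and the determinant $\beta^2e^{-2ik\vartheta}-k^2$ has modulus at least $\frac14$. This contradicts \eqref{norm}, so the case $G\le\omega^2$ does not occur. For $k=1$, \eqref{norm} and \eqref{disp} give $|a_1|\ge c$. This proves a). Dividing by $a_1$, we obtain b) from \eqref{disp}, \eqref{delay} and \eqref{psi}.
\end{proof}

\subsection{Inversion of the linearization}
For $j=0,1,2$, let $\eta_j(\zeta)\ge0$ be the translate to $u_j$ of a fixed smooth function which equals one near $0$ and is supported in $[-\frac1{10},\frac1{10}]$. For $\mathbf c=(c_0,c_1,c_2,c_3)\in\R^3\times\mathbb C$ and $W=(v,q)\in\X$ put
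\begin{align*}
\mathcal C\mathbf c&=|t|^{-1}\big(c_0\eta_0+c_1\eta_1+c_2\eta_2,\ 2\operatorname{Re}(c_3e^{i\omega\tau})\,\eta_3e_1\big),\\
\mathcal PW&=\big(\hat v^0(u_0),\ \hat v^0(u_1),\ \hat v^0(u_2),\ \hat q^1_1(\lambda_1)\big).
\end{align*}

\begin{Pro}\label{inv}
For large $n$, the map $(W,\mathbf c)\mapsto(\LL W-\mathcal C\mathbf c,\mathcal PW)$ is an isomorphism from $\X\times\R^3\times\mathbb C$ onto $\Y\times\R^3\times\mathbb C$. Its inverse has norm at most $n^C$.
\end{Pro}
\begin{proof}
The index is zero by Lemma \ref{fred}a), so it suffices to prove the estimate. Let the image of $(W,\mathbf c)$ have norm at most one. Lemmas \ref{osc}a) and \ref{fred}b) give $\|q\|_\X+|c_3|\le n^C$. Hence a Fourier coefficient $\hat v=\hat v^k$ satisfies
$$\mu\hat v+\zeta\hat v'-\dv_\e\big((U\hat v)'\big)=g+1_{\{k=0\}}\sum_{j\le2}c_j\eta_j,\qquad(1+\zeta)|g|\le n^C.$$
Call a quantity \emph{controlled} if it is bounded by $n^C+e^{-cn}\|v\|_\X$. By Lemma \ref{fred}b), it is enough to show that the $c_j$ and $\|\hat v\|_\infty$ are controlled.

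\emph{Step 1.} On $P_j$ the left-hand side is $(\mu-L)\hat v$ with $\Lambda\equiv u_j$. Integrating the equation for $k=0$ against $\gamma$ over $P_j$ shows that $c_j$ is controlled. By Lemma \ref{scal}b), $\hat v$ is then controlled at distance at least $2\delta$ from $\lambda_1$ and $\lambda_2$, for every $k$.

\emph{Step 2.} On the interval $I=[\lambda_j-3\delta,\lambda_j+3\delta]$ the equation is
$$(\mu-1)\hat v=\Theta'+g,\qquad\Theta=\e\zeta(U\hat v)'+((1-\e)U-\zeta)\hat v.$$
Put $H=(\Theta+\int_{\lambda_j}^\zeta g)/(\mu-1)$. Then $H'=\hat v$, and
$$(\mu-1)H-\mathcal BH=\int_{\lambda_j}^\zeta g,\qquad\mathcal BH:=\e\zeta(UH')'+((1-\e)U-\zeta)H'.$$
By Step 1 and \eqref{grad}, $H$ is controlled on $\partial I$. Kato's inequality gives $-(\mathcal B+1)|H|\le n^C$.

Define $\Xi$ by $\Xi'=(\lambda_j-U)/U$ and $\min_I\Xi=\delta$. Then $\Xi=O(\delta)$, and \eqref{front} yields
$$-U(\mathcal B+1)\Xi=\tfrac12\big(d_j^2\lambda_j^2+(U-\lambda_j)^2\big)+O(\delta)+o(1),$$
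with absolute constants in $O(\delta)$. We fix $\delta$ so small that the right-hand side has a positive lower bound. Then $\Xi$ is a positive strict supersolution, and the maximum principle shows that $H$ is controlled on $I$. By \eqref{grad}, so is $\hat v=H'$ for $|\zeta-\lambda_j|\le2\delta$.
\end{proof}

\section{Self-similar solutions and blow-up}

\subsection{The whole space}

\begin{The}\label{dss}
There is $n_0$ such that the following holds for all $n\ge n_0$ and $N\ge4$. There are masses $M_i>0$ with $M_3=2M_4$, constants $f_{ij}=f_{ji}>0$, a number $\kappa>1$ and a smooth radial solution $Y$ of $\partial_tY=\dv(A(Y)\nabla Y)$ on $\mathcal H$ with
$$Y(\kappa x,\kappa^2t)=Y(x,t).$$
Its range is a compact subset of $\mathring\DD$, and $Y(\cdot,t)$ is nonconstant for every $t<0$.
\end{The}
\begin{proof}
It suffices to treat $N=4$. For larger $N$, divide $Y_4$ and $J_4$ equally among $N-3$ copies of the fourth species. The friction terms between the copies then vanish.

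\emph{Step 1.} Put $\sigma=e^{-\sqrt n}$. For each parameter in \eqref{box} we solve
\begin{equation}\label{LS}
\mathcal N\big((U,0)+W\big)=\mathcal C\mathbf c,\qquad\mathcal PW=(0,0,0,\sigma).
\end{equation}
On the ball $\|W\|_\X\le\sqrt\sigma$, the map $W\mapsto\mathcal N((U,0)+W)-\LL W$ has a derivative of norm at most $n^C\|W\|_\X$. By \eqref{defect}, Proposition \ref{inv} and the contraction principle, \eqref{LS} has exactly one solution of norm at most $\sqrt\sigma$. It satisfies
\begin{equation}\label{exp}
(W,\mathbf c)=\sigma(W^*,\mathbf c^*)+O(n^C\sigma^2),\qquad\LL W^*=\mathcal C\mathbf c^*,\quad\mathcal PW^*=(0,0,0,1).
\end{equation}
By uniqueness, $W^*$ contains only the modes $k=\pm1$, and $c_0^*=c_1^*=c_2^*=0$. Its transversal part is described by Lemma \ref{osc}b). In particular,
\begin{equation}\label{c3}
c_3=\sigma\big(i(1-\beta^2e^{-2i\vartheta})+o(1)\big).
\end{equation}
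Define $y$ by \eqref{coord}. Then $y_i=\alpha_i(m_i-U+o(1))$, so $y_3,y_4>0$. The Arzel\`a-Ascoli theorem and uniqueness show that $\mathbf c$, $\min y_1$ and $\min y_2$ are continuous functions of the parameters.

\emph{Step 2.} We compute $c_j$, $j\le2$, when $u_j\in[m_1+\frac1{10},m_2-\frac1{10}]$. Apply Lemma \ref{flux} on $P_j$ with $\bar u=u_j$, and let $L$ and $\gamma$ belong to $\Lambda\equiv u_j$. By \eqref{LS},
$$\ell_\tau-L\ell=\dv_\e Q+\chi(u_j)c_j\eta_j\qquad\text{on }P_j.$$
Take the mean $\langle\cdot\rangle$ in $\tau$ and integrate against $\gamma$. Since $\e(\zeta\gamma)'=(1-\zeta/u_j)\gamma$, we get
\begin{equation}\label{cj}
\chi(u_j)c_j=-\int_{P_j}\langle Q\rangle\,\frac\zeta{u_j}\,\gamma\,d\zeta+O(e^{-cn}).
\end{equation}
Let $\sigma\ell^*$ and $\sigma\Phi^*$ be the first-order terms of $\ell$ and $\Phi$ in the expansion \eqref{exp}. On $P_j$ they satisfy $\ell^*_\tau=L\ell^*$ and $\Phi^*=u_j(\ell^*)'$. By Lemma \ref{scal}b) and \eqref{grad}, both are $O(e^{-cn})$ in a fixed neighbourhood of $u_j$. So the last two terms of $Q$ contribute $O(n^C\sigma^3)$ to \eqref{cj}.

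For the first term we have $R_{12}=b+O(b^2)$. Lemma \ref{osc}b) gives, near $u_j$,
$$\langle\psi_1q_2-\psi_2q_1\rangle=2\sigma^2\omega\,\frac\beta\Gamma\cos\vartheta\,\Big(\frac{\lambda_1}{\lambda_1-\zeta}+\frac{\lambda_2}{\lambda_2-\zeta}+o(1)\Big).$$
Since $\cos\vartheta<-\frac12$ and $\chi(u_j)>0$, it follows that $c_j$ is a positive multiple of
$$\frac{\lambda_1}{\lambda_1-u_j}+\frac{\lambda_2}{\lambda_2-u_j}+o(1).$$
For $j=1$ this equals $1/d-2+o(1)$. Hence
\begin{equation}\label{signs}
\begin{aligned}
&c_0>0\ \text{ if }s_0=\tfrac1{10},&\qquad&c_2<0\ \text{ if }s_2=\tfrac1{10},\\
&c_1>0\ \text{ if }d=\tfrac13,&&c_1<0\ \text{ if }d=\tfrac23.
\end{aligned}
\end{equation}

\emph{Step 3.} For $s_0=\pm\frac1{10}$ the number $\min y_1$ has the sign of $s_0$. For $s_2=\pm\frac1{10}$ the number $\min y_2$ has the sign of $s_2$. Consider the five continuous functions
$$c_1,\qquad\min\{c_0,\min y_1\},\qquad\min\{-c_2,\min y_2\},\qquad\operatorname{Im}c_3,\qquad\operatorname{Re}c_3.$$
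By \eqref{signs} and \eqref{c3}, they have opposite signs on the opposite faces of the box \eqref{box} that belong to $d,s_0,s_2,\beta,\vartheta$, respectively. The Poincar\'e-Miranda theorem gives a common zero. At this parameter,
$$c_1=c_3=0,\qquad c_0\ge0\ge c_2,\qquad y\in\DD,\qquad c_0\min y_1=c_2\min y_2=0.$$

\emph{Step 4.} We show that $y_1,y_2>0$. By \eqref{LS},
$$\partial_ty_i+\dv J_i=-\alpha_i|t|^{-1}(c_0\eta_0+c_2\eta_2).$$
We have $y_1>0$ for $\zeta\ge\lambda_1$. For $\zeta<\lambda_1$ and $i=1$ the right-hand side is nonnegative, because $\alpha_1<0$. Near a zero of $y_1$, \eqref{law} and Lemma \ref{pos} give $J_1=-a\nabla y_1+y_1V$, with $a>0$ and with $a,V$ continuously differentiable in $x$. By the strong maximum principle, a zero of $y_1$ would spread to $\zeta=\lambda_1$, which is impossible.

Likewise $y_2>0$ for $\zeta\le\lambda_2$, and for $\zeta>\lambda_2$ and $i=2$ the right-hand side is nonnegative. A zero of $y_2$, also one at $t=0$, would spread to earlier times and then to $\zeta=\lambda_2$.

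The minima of $y_1$ and $y_2$ are attained, so they are positive. Therefore $\mathbf c=0$, and $Y=y$ is the desired solution. It is smooth by Schauder theory.
\end{proof}

\subsection{Bounded domains and reactions}

\begin{The}\label{main}
Let $N\ge4$ and $n\ge n_0$, and take $M_i$ and $f_{ij}$ from Theorem \ref{dss}. Let $\Omega\subset\R^n$ be a bounded $C^3$-domain and $r\in C^2$ a mass preserving kinetics. Let $x_0\in\Omega$, $y_*\in\mathring\DD$ and $1\le s<n$. Then every neighbourhood of $y_*$ in $W^1_s(\Omega;\R^N)$ contains some $y_0\in C^2(\overline\Omega;\mathring\DD)$ with $\partial_\nu y_0=0$, for which the solution $y$ of \eqref{MS} has the following properties.
\begin{itemize}
\item[a)] $t^+<\infty$, and $y$ takes values in a compact subset of $\mathring\DD$.
\item[b)] $c(t^+-t)^{-1/2}\le\|\nabla y(t)\|_\infty\le C(t^+-t)^{-1/2}$ for $t$ close to $t^+$.
\item[c)] $y$ has no limit at $(x_0,t^+)$.
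\end{itemize}
\end{The}
\begin{proof}
Now $n$ is fixed, and functions need not be radial. Perturbations take values in $\mathbb E$. Let $x_0=0$, and let $\LL_V$ denote the linearization of $\partial_ty-\dv(A(y)\nabla y)$ at a function $V$.

\emph{Step 1.} We claim that for some $a\in(0,1)$ the operator $\LL_Y$ has a right inverse $\mathcal S$ on $\mathcal H$ with $\|\mathcal Sf\|_{5/2,a}\le C\|f\|_{1/2,a-2}$. We follow the Fourier-Laplace method of Taubes \cite{Ta}.

By Lemma \ref{fred}a), the operators $\rho^{-z}\LL_Y\rho^z$, $z\in\mathbb C$, form a holomorphic Fredholm family of index zero. A solution of $\LL_Yv=0$ of degree $z<0$ satisfies $\|v(-\kappa^{-2})\|_\infty=\kappa^{-z}\|v(-1)\|_\infty$. On the other hand, the Cauchy problem gives $\|v(-\kappa^{-2})\|_\infty\le C\|v(-1)\|_\infty$ with $C$ independent of $z$. So the family is invertible for very negative $z$, and hence outside a discrete set. This set has period $2\pi i/\log\kappa$. It therefore misses a strip $|\operatorname{Re}z-a|\le a'$ with $a\in(0,1)$ and $a'>0$.

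Let $f$ be supported in $1\le\rho\le\kappa^2$. The function
$$f_z(x,t)=\sum_{l\in\mathbb Z}\kappa^{-l(z-2)}f(\kappa^lx,\kappa^{2l}t)$$
has degree $z-2$. For $z$ in the strip, let $v_z$ be the solution of degree $z$ of $\LL_Yv_z=f_z$. The mean $v$ of $v_z$ over a period in $\operatorname{Im}z$ solves $\LL_Yv=f$. By Cauchy's theorem it does not depend on $\operatorname{Re}z$. Hence $\|v\|_{5/2,a\pm a'}\le C\|f\|_{1/2,a-2}$. For general $f$, use a dilation invariant partition of unity and sum the rescaled solutions. The two bounds make this series converge geometrically, which proves the claim.

\emph{Step 2.} For large $R$ we work on $R\Omega\times[-1,0]$, where the reaction term is $R^{-2}Mr(y)$. Let $\theta$ be a cutoff supported in a small ball $B_{r_0}\Subset\Omega$, with $\theta=1$ on $B_{r_0/2}$ and $|\nabla\theta|\le C/r_0$. Put
$$V=y_*+\theta(x/R)(Y-y_*).$$
We measure perturbations and right-hand sides by the norms of Step 1 where $\rho\le1$, and by the unweighted H\"older norms of orders $\frac52$ and $\frac12$ where $\rho\ge\frac12$. Then $V$ solves the rescaled problem up to an error $O(R^{-2})$.

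Let $\theta_1$ be a cutoff with $\theta_1=1$ for $\rho\le\frac12$ and $\theta_1=0$ for $\rho\ge\frac34$. Let $V^\circ$ be a smooth $\mathring\DD$-valued function, obtained from $V$ by a fixed modification in $\rho<\frac12$. Given $f$, solve
$$\LL_{V^\circ}v_1=(1-\theta_1)f,\qquad\partial_\nu v_1=0,\qquad v_1(-1)=0.$$
The Schauder bound for $v_1$ is uniform in $R$. The remainder $f_1=f-\LL_V((1-\theta_1)v_1)$ is supported in $\rho\le\frac34$, and $\|f_1\|\le C\|f\|$. The function
$$v=(1-\theta_1)v_1+\theta(2x/R)\,\mathcal Sf_1$$
satisfies $\partial_\nu v=0$, $\|v\|\le CR^a\|f\|$ and $\|\LL_Vv-f\|\le CR^{a-2}\|f\|$. By a Neumann series, $\LL_V$ has a right inverse of norm at most $CR^a$.

\emph{Step 3.} On the ball $\|v\|\le1/R$, the nonlinear remainder and the reaction term have Lipschitz constants $O(1/R)$. Since $a<1$, the contraction principle gives an exact solution $V+v$ with $\|v\|\le CR^{a-2}$. By uniqueness,
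$$y(x,t)=(V+v)(Rx,R^2t-1),\qquad0\le t<R^{-2},$$
is the solution of \eqref{MS} with its own initial value $y_0$. Near the origin, $|v|\le C\rho^a$ and $|\nabla v|\le C\rho^{a-1}$. Thus a)--c) follow from the properties of $Y$, with $t^+=R^{-2}$.

Finally, $y_0-y_*$ is the sum of two functions. The first is supported in $B_{r_0}$, is bounded, and has gradient at most $C/|x|$, uniformly in $r_0$ and $R$. The second is $O(R^{a-1})$ in $C^1$. Choosing first $r_0$ small and then $R$ large makes both small in $W^1_s$.
\end{proof}

\appendix
\section{At most three species}

We include the following complement to show that the number of species in Theorem \ref{main} is minimal. For equal masses and $r=0$ it is the main result of \cite{BoT}. The reduction of regularity to a Liouville property is classical \cite{Jo}.

For $N=3$ write $f_{ij}=g_i+g_j$ with $g\in\R^3$, and let $\mathsf e=(1,1,1)$. An \emph{ancient solution} is a $\DD$-valued solution of $\partial_ty=\dv(A(y)\nabla y)$ on $\R^n\times(-\infty,0]$. We use two results of Bothe \cite{BoD}.
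\begin{itemize}
\item[(B1)] For small $\delta>0$, the shifted entropy $h(y)=\sum m_i(y_i+\delta)\log(y_i+\delta)$ satisfies $h''(y)(v,A(y)v)\ge c|v|^2$ for $y\in\DD$ and $v\in\mathbb E$.
\item[(B2)] If $\mathsf e,m,g$ are linearly independent, then every ancient solution with bounded gradient and with values in a compact subset of $\mathring\DD$ is constant.
\end{itemize}

\begin{Pro}\label{three}
Let $N\le3$, let $n\ge1$, $M_i>0$ and $f_{ij}>0$ be arbitrary, and let $r\in C^1$ be mass and positivity preserving. Then every solution of \eqref{MS} with $y_0\ge0$ is global.
\end{Pro}
\begin{proof}
\emph{Step 1.} Suppose that $t^+<\infty$. If $\nabla y$ were bounded, then $y$ would be H\"older continuous. Linear $L_p$-theory would then bound $y$ in $W_p^{2-2/p}$, contradicting the continuation criterion \cite[Theorem A.3]{HMPW}. So we may rescale at points where $|\nabla y|$ attains larger and larger running maxima. Local $L_p$-estimates, and even reflection if the limit domain is a half space, give a smooth nonconstant ancient solution $y$ with bounded gradient. For $N=2$ this contradicts the Liouville theorem for scalar equations \cite{Mos}. Let $N=3$.

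\emph{Step 2.} Let $Q_R$ denote backward cylinders. By (B1), solutions satisfy Caccioppoli's inequality $\int_{Q_{1/2}}|\nabla y|^2\le C\int_{Q_1}|y-\bar y|^2$ for all $\bar y\in\DD$. So rescalings of $y$ are bounded in $L_{2,\rm loc}(H^1_{\rm loc})$ and compact in $L_{2,\rm loc}$. Moreover, as the mean square oscillation tends to zero, the normalized deviations from the mean subconverge to solutions of constant coefficient systems. The usual excess decay argument \cite{GS,BRZ} thus gives $\e_0>0$ with the following property: if the mean square oscillation on $Q_R$ is at most $\e_0$, then $|\nabla y|\le C/R$ on $Q_{R/2}$.

\emph{Step 3.} Call a line $\{l\cdot y=0\}$ \emph{characteristic} if $l|_{\mathbb E}$ is a left eigenvector of $A$ at its points. Then $u=l\cdot y$ satisfies
$$\partial_tu=\dv(a\nabla u+uV),\qquad c\le a\le C,\qquad|V|\le C|\nabla y|.$$
We claim that $u\ge0$ implies $\inf u>0$. Otherwise take points at which $u\to0$. At each of them, some backward cylinder has mean square oscillation exactly $\e_0$. If not, $y$ would be constant up to that time by Step 2, and hence for all times. Rescale these cylinders to $Q_1$. In the limit we obtain a nonconstant weak ancient solution, again called $y$, with bounded gradient on $Q_{1/2}$ and with $u(0,0)=0$. By the strong maximum principle, $u=0$ on $Q_{1/2}$.

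Let $w=\log(u+\iota)$ with $\iota\in(0,1)$. Let $\theta^2$ be a cutoff weight of integral one, on an arbitrarily large ball, for which Poincar\'e's inequality holds. As in \cite{Mos}, the mean $\bar w=\int\theta^2w$ satisfies
$$\frac{d\bar w}{dt}\ge c\int\theta^2|\nabla w|^2-C\int\big(\theta^2|\nabla y|^2+|\nabla\theta|^2\big).$$
The last term is locally integrable in time. Suppose that $\theta u(t_1)\ne0$ for some $t_1<0$. For a short time after $t_1$, Poincar\'e's inequality then gives $\int\theta^2|\nabla w|^2\ge c\bar w^2-C$. The resulting Riccati inequality bounds $\bar w(t)$ from below for each $t>t_1$, uniformly in $\iota$. This contradicts $u=0$ on $Q_{1/2}$.

Hence $u\equiv0$. So the limit takes values in the line and solves a scalar uniformly parabolic equation. It is then constant by \cite{Mos}, and this contradiction proves the claim.

\emph{Step 4.} The edges of $\DD$ are characteristic by \eqref{law}. So the solution from Step 1 takes values in a compact subset of $\mathring\DD$. By (B2), there is $k\notin\R\mathsf e$ with $m,g\in\operatorname{span}\{\mathsf e,k\}$. The operators on both sides of \eqref{law} are then linear combinations of the identity and $Tv=(k_iv_i-y_i\,k\cdot v)_i$. For $l_i=1/(k_i-z)$ and $v\in\mathbb E$,
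$$l\cdot Tv=z\,l\cdot v-(l\cdot y)(k\cdot v),$$
so the line $\{l\cdot y=0\}$ is characteristic. Between two consecutive distinct values of the $k_i$, the function $z\mapsto l\cdot y$ increases from $-\infty$ to $\infty$, and so it has a unique zero $z(y)$. Let $z$ be the supremum of $z(y)$ over the range of the solution. Then $l\cdot y\ge0$ and $\inf l\cdot y=0$, contrary to Step 3.
\end{proof}

\end{document}
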